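\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}

\title{A Super Folk Theorem for Any Number of Dynasties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynastic repeated game, each player is a succession of finitely lived individuals who share the same preferences and learn about the distant past only from a private message left by their predecessor. The ``super'' folk theorem of \citet{AGL08} sustains payoffs below the minmax in such games, using four or more dynasties, public randomization, and conditions on the stage game. We determine the limit set of sequential equilibrium payoffs for two or more dynasties and every finite stage game in which each has at least two actions. It is the entire feasible set, with one exception: in a two-player game that is zero-sum up to rescaling, every equilibrium yields the value. We need no public randomization and no dimensionality condition. Lives may be staggered, and newcomers may directly observe a bounded sample of recent play.

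\medskip
\noindent\textbf{Keywords}: Dynastic Repeated Games, Folk Theorem, Private Communication, Social Memory.

\noindent\textbf{JEL Codes}: C72, C73, D82
\end{abstract}

\newpage
\section{Introduction}

Countries, firms and families deal with each other for much longer than any of their decision makers stays in charge. The theory of repeated games treats each of them as a single player, who can always secure her minmax payoff. A succession of individuals may be unable to do so, even when they all have the same preferences. Each controls only her own choices, and her successors know only what they see and what they are told.

\citet{AGL08} make this point with a model in which individuals live for one period and leave a private message to their successor. With four or more patient dynasties, public randomization, and mild conditions on the stage game, every interior feasible payoff vector is a sequential equilibrium payoff, including those below the minmax. Their working paper also has a partial result for three dynasties, in which payoffs must exceed a restricted correlated minmax \citep{AGL04}. To our knowledge, it has remained open whether the full theorem holds for two or three dynasties. The case of two covers the prisoner's dilemma, duopoly and bilateral conflict, and \citet{AGL10} study it in a particular game of conflict. Its difficulty is that there is no third party. When the memories of two dynasties disagree, each sees a unilateral deviation by the other.

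In this paper, we settle both cases. Our first contribution is a complete description of the limit set of equilibrium payoffs. Unless there are exactly two dynasties with exactly opposed interests, it is the whole feasible set. Indeed, any sequence of action profiles can be enforced on a set of dates of density arbitrarily close to one. In the exceptional case, equilibrium payoffs are unique at every discount factor. The result is also new for four or more dynasties, since it removes public randomization and all conditions on payoffs. In particular, it needs no counterpart of the dimensionality conditions of \citet{FM86} and \citet{ADS94}.

Our second contribution is to show how little forgetting is required. Individuals may live for many periods, different dynasties may be renewed at different dates, and each newcomer may see many periods of past play for herself. It is enough that lives and samples are bounded.

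We take from \citet{AGL08} the idea that a punishment can be carried out by individuals who do not believe that it is under way, because their messages have a more likely explanation. We combine it with a lottery in which simultaneous movers randomize independently after a deviation, and normal play resumes only under unanimity. A lottery of this kind, which makes each participant pivotal, governs forgiveness in the public goods game of \citet{ABFS23}, who build on \citet{GM19}. Here the lottery is over private messages, and a failure to agree starts a permanent feud whose payoff we can choose. Feuds in which each side blames the other also arise, from noisy observation, in \citet{AW14}. More broadly, the paper is part of the literature on communication between generations of players \citep{LM04,AL05,K07} and on imperfect recall \citep{PR97}.

\section{The Model}\label{sec:model}

There are $n\geq 2$ dynasties. In the stage game $G$, Dynasty $i$ has a finite set $A_i$ of at least two actions and a payoff function $u_i:A\to\R$, where $A=\prod_i A_i$. The feasible set $V$ is the convex hull of $u(A)$. We call $G$ \emph{strictly competitive} if $n=2$, $u_1$ is not constant, and $u_2$ is a strictly decreasing affine function of $u_1$.

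The game is played at dates $t=0,1,2,\dots$. For each dynasty, the dates are partitioned into intervals of length at most $K$. Each interval is the life of one individual. The partitions are commonly known and may differ across dynasties, and everyone knows the date.

An individual of Dynasty $i$ who is born at $t\geq1$ observes two things. The first is a \emph{sample}, consisting of the last $\min\{k,t\}$ action profiles, where $k\geq0$ is a fixed integer. Increasing $K$ if necessary, we assume that $k\leq K$. The second is a private message from her predecessor. It belongs to a finite set $M_i^t$ that is large enough to describe the history of actions, $|M_i^t|\geq|A|^t$. At each date of her life she chooses an action, simultaneously with the living members of the other dynasties, and then observes the profile $a^t$. At the end of her last date she sends a message to her successor. Messages are costless, and there is no public randomization. Every member of Dynasty $i$ maximizes the expectation of
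\[
(1-\delta)\sum_{t\geq0}\delta^t u_i(a^t),\qquad \delta\in(0,1).
\]

The players of this game are the individuals. Each has perfect recall and finitely many information sets, all of them finite. Following \citet{KW82}, an assessment $(\sigma,\mu)$ is a \emph{sequential equilibrium} if two conditions hold. First, each individual's continuation strategy is optimal at each of her information sets, given $\mu$ and the strategies of all other individuals. Second, $(\sigma,\mu)$ is the limit, at every information set, of a sequence of completely mixed profiles and their Bayesian beliefs. Let $E(\delta)\subseteq V$ be the set of sequential equilibrium payoff vectors.

The setting of \citet{AGL08} has $K=1$ and $k=0$, together with public randomization devices. The equilibria we construct remain equilibria when such devices are added and ignored.

\section{Results}\label{sec:results}

We begin with paths of play, then turn to payoffs, and end with the exceptional case. The proofs are in the Appendix.

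\begin{proposition}[Arbitrary Paths of Play]\label{prop:paths}
Suppose that $G$ is not strictly competitive, and let $\varepsilon>0$. There are an infinite set of dates $F$ with bounded gaps and a $\bar\delta<1$ such that, for every $\delta>\bar\delta$:
\begin{enumerate}
\item $(1-\delta)\sum_{t\in F}\delta^t\geq1-\varepsilon$;
\item for every target sequence $(\hat a^t)_{t\in F}$ of action profiles, there is a sequential equilibrium in which $\hat a^t$ is played with probability one at each $t\in F$;
\item these equilibria can be chosen so that the distribution of play outside $F$ does not depend on the target sequence.
\end{enumerate}
\end{proposition}

Consider two countries that can each pay a cost of $3$ to give both of them a benefit of $2$. A long-lived country would secure $0$ by never contributing. By Proposition~\ref{prop:paths}, a succession of patient governments may contribute at $99\%$ of all dates while the other country free-rides, and so earn close to $-1$.

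The equilibrium works as follows. Each dynasty hands down a \emph{state}, which assigns a bit to each round of play. At a small fraction of dates, actions depend on the current bit. One of these dates is a \emph{roll call}, at which every dynasty reveals its bit through its action. On the equilibrium path all dynasties hold the same state. After a deviation, they randomize independently between two new states. If they all draw the same one, play continues normally. If not, the disagreement comes to light at a later roll call, when no one alive has seen the original deviation.

Those who witness this roll call cannot tell whether they are at the start of a dispute or in the middle of one. Each believes that all dynasties hold her own state and that some of them have just made a mistake. She therefore takes part in what she thinks is a new common lottery. The states used in that lottery depend on her own bit, and they are built to reproduce the same disagreement at a later date. The feud thus renews itself forever. Between two such roll calls the dynasties agree on a string of bits, and by choosing this string we choose the long-run payoff of the feud.

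The choice of a state is then a game of its own. If some feud is bad for everyone, it is close to a pure coordination game, with payoff $0$ under unanimity and $-1$ otherwise. Passing on the common state is a pure equilibrium of this game. The lottery is a mixed equilibrium, worth about $-(1-2^{1-n})$. The gap does not vanish as $\delta\to1$, so it deters every deviation in actions. The deviator cannot avoid the loss, because none of her messages tells her successors which state the others have drawn. If no feud is bad for everyone, as in constant-sum games with $n\geq3$, we use feuds that harm whichever dynasty stands alone at the roll call.

Choosing the target sequence appropriately gives exact payoffs.

\begin{proposition}[Super Folk Theorem]\label{prop:folk}
Suppose that $G$ is not strictly competitive. For every compact subset $C$ of the relative interior of $V$, there is a $\bar\delta<1$ such that $C\subseteq E(\delta)$ for all $\delta>\bar\delta$. In particular, $E(\delta)$ converges to $V$ in the Hausdorff distance as $\delta\to1$.
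\end{proposition}

With two dynasties, both stand alone whenever they disagree. The construction then needs a feud that benefits neither of them and harms any dynasty that is not indifferent. Strictly competitive games have no such feud, and no other construction can take its place.

\begin{proposition}[Strictly Competitive Games]\label{prop:zero}
Suppose that $G$ is strictly competitive. For every $\delta\in(0,1)$, the only element of $E(\delta)$ is the vector of minmax payoffs of $G$ in mixed actions.
\end{proposition}

The usual argument, that a player can repeat an optimal mixed action forever, is not available, since no individual can make her successors do so. The proof instead treats each succession as a zero-sum game between the departing individual and her current opponent.

\section{Conclusion}\label{sec:conclusion}

When direct knowledge of the past is bounded and the rest is passed on in private, sequential equilibrium places no restriction on the limit payoffs of patient dynasties beyond feasibility. Two-player zero-sum conflict is the only exception. The minmax bound of the standard folk theorem therefore rests on a single decision maker being able to act on her whole experience. Common preferences and free communication within an organization do not replace that ability.

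Two features of our construction deserve mention. The dates of succession are deterministic. Also, beliefs are generated by mistakes of different orders of magnitude, with recent punishable mistakes infinitely more likely than earlier ones. Sequential equilibrium allows this. We do not know whether the same characterization holds with random lifetimes, or when mistakes must be equally likely at all dates.

\newpage
\appendix
\numberwithin{equation}{section}
\section{Proofs}

Throughout, $\|\cdot\|$ is the supremum norm, $D=\max_{a,a'}\|u(a)-u(a')\|$, and $\alpha^*$ is a fixed, possibly mixed, Nash equilibrium of $G$.

\subsection{Proof of Proposition~\ref{prop:paths}}

If every $u_i$ is constant, every strategy is optimal and the claim is trivial. Otherwise, replace each constant $u_i$ by a copy of a nonconstant payoff function. The new game is not strictly competitive, and its sequential equilibria are sequential equilibria of the original game. We therefore assume that no $u_i$ is constant.

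\subsubsection*{Step 1: Two binary games}

We first choose the direction in which feuds will move payoffs.

\begin{lemma}\label{lem:direction}
There are action profiles $b^0_1,\dots,b^0_\ell$ and $b^1_1,\dots,b^1_\ell$ such that
\[
e=\sum_{d=1}^{\ell}\big(u(b^1_d)-u(b^0_d)\big)
\]
has no zero coordinate, and either all coordinates of $e$ are positive, or $n\geq3$ and both signs occur.
\end{lemma}

\begin{proof}
Let $X$ be the linear span of the differences $u(a)-u(a')$. No coordinate vanishes identically on $X$, so some vector of $X$ has no zero coordinate. If $n=2$, then either $X=\R^2$ or $X$ is a line. The line has positive slope because $G$ is not strictly competitive, so in both cases $X$ contains a positive vector. For every $n$, changing sign if needed, we obtain a vector of $X$ with the required signs. These signs are preserved by small perturbations, so we can take it to be a rational combination of differences, and after scaling an integer one. Negative coefficients are removed by exchanging $a$ and $a'$.
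\end{proof}

A \emph{pattern} is a vector $x\in\{0,1\}^n$. It is \emph{unanimous} if all its coordinates are equal. Dynasty $i$ is \emph{isolated} in $x$ if $x_{i'}\neq x_i$ for all $i'\neq i$. We extend each function on $\{0,1\}^n$ multilinearly to $[0,1]^n$, and we write $p^*=(\frac12,\dots,\frac12)$.

\begin{lemma}\label{lem:template}
There are functions $g_0,g_1:\{0,1\}^n\to[-1,1]$, indices $\theta(i)\in\{0,1\}$ and a number $\gamma>0$ such that, writing $P_\theta=g_\theta(p^*)$, the following hold for all $i$ and $\theta$:
\begin{enumerate}
\item[(a)] $g_\theta(x)=0$ if $x$ is unanimous;
\item[(b)] $P_{\theta(i)}e_i\leq-3\gamma$;
\item[(c)] $g_\theta(x)e_i\leq\min\{0,P_0e_i,P_1e_i\}-3\gamma$ if $i$ is isolated in $x$;
\item[(d)] at $p^*$, the gradient of $g_\theta$ is zero and its Hessian is nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain (b) and (c) as strict inequalities with $\gamma=0$. The bound $|g_\theta|\leq1$ can be met afterwards by a common rescaling. All the functions below are invariant under $p\mapsto(1,\dots,1)-p$, so their gradients vanish at $p^*$. Let
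\[
f(p)=\prod_i p_i+\prod_i(1-p_i).
\]
Its Hessian at $p^*$ has zero diagonal and all other entries equal to $2^{3-n}$. The eigenvalues are $2^{3-n}(n-1)$ and $-2^{3-n}$, so it is nonsingular.

If $e$ is positive, take $g_0=g_1=f-1$ and any $\theta(i)$. This function is $0$ at unanimous patterns and $-1$ at all others, and $P_0=P_1=-(1-2^{1-n})\in(-1,0)$. All four properties follow.

Now let $n\geq3$ and let $e$ have both signs. At most one dynasty is isolated in any pattern. For $y\in\R^n$, put $g^y(x)=y_i$ if $i$ is isolated in $x$, and $g^y(x)=0$ if no one is. Then (a) holds and $g^y(p^*)=2^{1-n}\sum_iy_i$. The determinant of the Hessian of $g^y$ at $p^*$ is a polynomial in $y$. It is not identically zero, since $y=(1,0,\dots,0)$ gives $g^y(p)=f(1-p_1,p_2,\dots,p_n)$. For each $\theta$, the open set
\[
\Big\{y:\ y_ie_i<-|e_i|\text{ for all }i,\quad 0<(-1)^\theta\sum_iy_i<1\Big\}
\]
is nonempty because $e$ has both signs. Choose in it a point $y^\theta$ at which the determinant is nonzero, and let $g_\theta=g^{y^\theta}$. Then (d) holds and $-1<P_1<0<P_0<1$, which gives (c). For (b), let $\theta(i)=1$ if $e_i>0$ and $\theta(i)=0$ if $e_i<0$.
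\end{proof}

\begin{lemma}\label{lem:robust}
There is an $\eta\in(0,\gamma]$ with the following property. Let $\theta\in\{0,1\}$, and let $z:\{0,1\}^n\to\R^n$ satisfy $\|z(x)-g_\theta(x)e\|\leq\eta$ for all $x$. Then the binary-action game with payoffs $z$ has a Nash equilibrium whose payoff vector is within $\gamma$ of $P_\theta e$.
\end{lemma}

\begin{proof}
An interior $p$ is an equilibrium if $\partial z_i(p)/\partial p_i=0$ for all $i$. This system is smooth in $(p,z)$. When $z=g_\theta e$ it is solved by $p^*$, and its Jacobian in $p$ is $\operatorname{diag}(e)$ times the Hessian of $g_\theta$, which is nonsingular. By the implicit function theorem, every nearby $z$ has a solution, and this solution tends to $p^*$ as $z\to g_\theta e$. Its payoff vector tends to $P_\theta e$.
\end{proof}

\subsubsection*{Step 2: States, calendar and messages}

Choose an integer $H\geq2$, and then an even integer $L\geq2H+4$, such that
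\begin{equation}\label{eq:HL}
\frac{2\|e\|+(\ell+2)D}{H}\leq\frac\eta2
\qquad\text{and}\qquad
\frac{2(2H+2)\|e\|}{L}\leq\frac\eta2 .
\end{equation}
A \emph{state} is an $L$-periodic function $s:\mathbb{Z}\to\{0,1\}$ with at most $2H+2$ ones per period. Let $S$ be the set of states. Fix $T$ with $|A|^T\geq|S|$ and a surjection $\varphi:A^T\to S$.

\paragraph{Calendar.}
Time is divided into \emph{episodes} $j=0,1,2,\dots$. Each consists of some \emph{active} dates followed by a \emph{pause} of $2K$ dates. Episode $0$, the \emph{opening}, has $T$ active dates. The later episodes are grouped into \emph{rounds} $r=0,1,2,\dots$. A round consists of one \emph{long} episode with $N$ active dates, followed by $\ell+2$ \emph{short} episodes with one active date each. The last short episode is the \emph{roll call}. A round therefore lasts
\[
R=N+(\ell+2)+2K(\ell+3)
\]
dates. Choose $N\geq1$ so that $N/R>1-\varepsilon$, and let $F$ be the set of active dates of long episodes. Its gaps are at most $R$. Since $(1-\delta)\sum_{t\in F}\delta^t\to N/R$ as $\delta\to1$, part 1 of the proposition holds for large $\delta$.

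\paragraph{Scripts.}
Fix profiles $c^0,c^1\in A$ that differ in every coordinate. For each round $r$ and bit $\beta$, a \emph{script} assigns a profile to each active date of the round. In the long episode it assigns the target $\hat a^t$, whatever the bit. In the short episodes it assigns, in order,
\[
b_1^{\beta'},\ \dots,\ b_\ell^{\beta'},\ c^{1-\beta},\ c^{\beta},
\]
where $\beta'=\beta$ if $r$ is even and $\beta'=1-\beta$ if $r$ is odd. Summing payoffs over round $r$ without discounting,
\begin{equation}\label{eq:round}
(\text{total under the script for }1)-(\text{total under the script for }0)=(-1)^re .
\end{equation}

\paragraph{Messages.}
An individual \emph{belongs} to the episode that contains her last date. The message sent by the last member of a dynasty to belong to episode $j$ is that dynasty's \emph{handover} in episode $j$. Since lives last at most $K$ dates, it is sent at the end of one of the last $K$ dates of the pause. Its recipient is alive at the first date of episode $j+1$ and belongs to that episode. As $k\leq K$, her sample contains only pause dates. Thus an individual never directly observes an active date of an episode other than her own.

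Each message has a \emph{content}. The content of a handover is a state. The content of any other message, sent in episode $j$ to an individual born at $t$, is a state together with a list of profiles, one for each active date of episode $j$ earlier than $t-k$. In the opening, such a message contains only the list. Since $|S|\leq|A|^T$, there are at most $|A|^t$ possible contents in all cases. Fix a surjection from $M_i^t$ onto the possible contents. To send a content means to draw uniformly among the messages that have it.

By combining her message, her sample and what she has seen since her birth, an individual belonging to episode $j$ has at each information set a \emph{view} $(s,h)$. Here $s$ is the state she received, which is absent when $j=0$, and $h$ lists one profile for each active date of episode $j$ played so far. The three sources cover disjoint dates, so they never conflict.

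\subsubsection*{Step 3: Strategies}

For each $\theta\in\{0,1\}$ and each pattern $x$, fix a word $w(\theta,x)\in\{0,1\}^{2H-1}$ such that
\begin{equation}\label{eq:word}
\sum_{d=1}^{2H-1}(-1)^{\theta+d}\,w_d(\theta,x)=\lfloor(H-1)g_\theta(x)\rfloor .
\end{equation}
This is possible because the right-hand side is at most $H-1$ in absolute value, and there are at least $H-1$ indices $d$ of each parity.

The profile $\sigma$ prescribes the following to a member of Dynasty $i$ with view $(s,h)$.

\begin{enumerate}
\item[(S1)] \emph{Actions.} In any pause, play $\alpha_i^*$. At an active date of the opening, play a mixed action $\sigma_i^0(h)$, to be chosen in Step 4. At an active date of round $r$, follow the script for the bit $s(r)$ if $h$ agrees with that script, and play $\alpha_i^*$ otherwise.
\item[(S2)] \emph{Messages other than handovers.} Send $s$ and the required part of $h$.
\item[(S3)] \emph{Handovers.} In the opening, send $\varphi(h)$. In an episode of round $r$, send $s$ if $h$ agrees with the script for $s(r)$. Otherwise, randomize between the two states $s^0$ and $s^1$ defined next.
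\end{enumerate}

Let $\beta=s(r)$. Let $a$ be the first profile in $h$ that departs from the script for $\beta$, and let $i^*$ be the lowest-numbered dynasty whose action in $a$ departs from it. We define $s^0$ on the period $r,\dots,r+L-1$.
\begin{itemize}
\item If the episode is not a roll call, $s^0(r)=\beta$ and all other entries are $0$.
\item If it is a roll call, let $x$ be the pattern with $x_{i'}=1$ exactly when $a_{i'}=c^1_{i'}$. Then
\[
s^0(r+d)=w_d(r\bmod2,\,x)\quad\text{for }1\leq d\leq2H-1,\qquad s^0(r+2H)=\beta,
\]
and all other entries are $0$.
\end{itemize}
Let $\rho$ be the element of $\{r+2H+1,\,r+2H+2\}$ with $\rho\equiv\theta(i^*)\pmod2$. The state $s^1$ is obtained from $s^0$ by changing the entry at $\rho$ from $0$ to $1$, in every period. Both $s^0$ and $s^1$ belong to $S$. The pair depends only on the episode and the view, and not on the dynasty of the individual. The probabilities with which she randomizes are chosen in Step 4.

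\subsubsection*{Step 4: Continuation payoffs}

Under $\sigma$, play from the first date of episode $j\geq1$ depends on the past only through the states $\bs=(s_1,\dots,s_n)$ handed over in episode $j-1$. Let $W_j(\bs)$ be the resulting vector of discounted average payoffs from that date on. Writing $\mathbf 0$ for the profile of all-zero states, put
\[
Z_j(\bs)=2R\,\big(W_j(\bs)-W_j(\mathbf 0)\big).
\]
Suppose that episode $j$ lies in round $r$ and that the states in $\bs$ are not all equal. Their \emph{first split} is the first round $r'\geq r$ in which the pattern $x=(s_1(r'),\dots,s_n(r'))$ is not unanimous. By periodicity, $r'<r+L$.

\begin{lemma}\label{lem:values}
The function $Z_j$ depends neither on the target sequence nor on the probabilities in (S3). When the states are not all equal, $Z_j(\bs)$ depends on $\bs$ only through the first split $r'$, its pattern $x$, and the common bits in rounds $r,\dots,r'-1$. Moreover, there is a $\delta_1<1$ such that, for all $\delta>\delta_1$, all $j\geq1$ and all $\bs$,
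\begin{align}
\|Z_j(\bs)\|&\leq\eta&&\text{if the states are all equal,}\label{eq:diag}\\
\|Z_j(\bs)-g_{r'\bmod2}(x)\,e\|&\leq\eta&&\text{otherwise.}\label{eq:off}
\end{align}
\end{lemma}

\begin{proof}
In a round in which all dynasties have the same bit, they follow its script and keep their states. This describes the whole path if the states are equal. Otherwise it describes the path up to round $r'$.

Consider round $r'$, or what remains of it if $r'=r$. In the long episode the two scripts coincide, so everyone follows them. A short episode has a single active date, at which $h$ is empty, so each dynasty plays according to its current bit. A handover before the roll call may change a dynasty's state, but by (S3) it preserves the bit for round $r'$. Hence Dynasty $i$ plays its part of the script for $x_i$ throughout the round.

At the roll call the profile is therefore $(c_i^{x_i})_i$. Since $x$ is not unanimous, this profile differs from both $c^0$ and $c^1$. Every dynasty sees a departure from its script, and every dynasty reads the same pattern $x$. Let $\theta=r'\bmod2$. Whichever of its two states Dynasty $i$ draws, the new state has the word $w(\theta,x)$ in rounds $r'+1,\dots,r'+2H-1$ and the bit $x_i$ in round $r'+2H$. The new states thus have their first split at $r'+2H$, with the same parity $\theta$ and the same pattern $x$.

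By induction, play after round $r'$ repeats a cycle of $2H$ rounds. In the first $2H-1$ rounds, everyone follows the scripts given by $w(\theta,x)$. In the last, each Dynasty $i$ plays its part of the script for $x_i$. On all these paths the target is played at every date in $F$, and $\alpha^*$ in every pause. This proves the first two statements.

For the estimates, consider the date-by-date difference between expected payoffs under $\bs$ and under $\mathbf 0$. It is bounded by $D$ and vanishes except at the active dates of short episodes. After at most $LR$ dates it is periodic, with a period that divides $2HLR$. Its discounted average therefore converges to its long-run mean as $\delta\to1$, uniformly in $j$ and $\bs$. So it suffices to show that $2R$ times this mean is within $\eta/2$ of the stated vector.

If the states are equal, \eqref{eq:round} shows that the differences over $L$ rounds sum to a vector of norm at most $(2H+2)\|e\|$. Hence $2R$ times the mean has norm at most $2(2H+2)\|e\|/L\leq\eta/2$.

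Otherwise, by \eqref{eq:round} and \eqref{eq:word}, the differences over one cycle sum to $\lfloor(H-1)g_\theta(x)\rfloor e$ plus the contribution of the last round, which has norm at most $(\ell+2)D$. The cycle lasts $2HR$ dates, so $2R$ times the mean is this sum divided by $H$. Its distance from $g_\theta(x)e$ is at most $(2\|e\|+(\ell+2)D)/H$, which is at most $\eta/2$ by \eqref{eq:HL}.
\end{proof}

Let $\delta>\delta_1$ from now on. We regard $Z_j$ as a game in which each dynasty chooses a state.

\begin{lemma}\label{lem:nash}
For every $j\geq1$:
\begin{enumerate}
\item for each $s\in S$, the profile $(s,\dots,s)$ is a Nash equilibrium of $Z_j$, and it gives each dynasty at least $-\gamma$;
\item suppose that $s^0,s^1\in S$ differ on exactly one residue class modulo $L$, that $s^\beta$ equals $\beta$ on this class, and that the class has parity $\theta$. Then $Z_j$ has a Nash equilibrium supported on $\{s^0,s^1\}^n$ whose payoff vector is within $\gamma$ of $P_\theta e$.
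\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:diag}, each dynasty gets at least $-\eta\geq-\gamma$. A dynasty that chooses another state is isolated at the first split. By \eqref{eq:off} and Lemma~\ref{lem:template}(c), it then gets at most $-2\gamma$.

2. Let $r$ be the round of episode $j$, and let $\rho$ be the first round from $r$ on at which $s^0$ and $s^1$ differ. Restrict every dynasty to $\{s^0,s^1\}$. If $x$ is not unanimous, the profile $(s^{x_i})_i$ has its first split at $\rho$, with pattern $x$. By Lemmas~\ref{lem:values} and~\ref{lem:template}(a), the restricted game is within $\eta$ of $g_\theta e$. By Lemma~\ref{lem:robust}, it has an equilibrium with payoffs within $\gamma$ of $P_\theta e$.

Suppose that Dynasty $i$ deviates to some other state $s'$. If $s'$ differs from $s^0$ in one of the rounds $r,\dots,\rho-1$, then $i$ is isolated at the first split, whatever the others draw. By \eqref{eq:off} and Lemma~\ref{lem:template}(c) it gets at most $P_\theta e_i-2\gamma$, which is less than its equilibrium payoff.

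Otherwise, $s'$ agrees with $s^\beta$ in rounds $r,\dots,\rho$, where $\beta=s'(\rho)$. If all the others draw $s^\beta$, then $s'$ is no better than $s^\beta$ by part 1. If they do not, the first split is at $\rho$ whether $i$ chooses $s'$ or $s^\beta$, with the same pattern and the same earlier bits. The two choices then give the same payoff by Lemma~\ref{lem:values}. So $s'$ is no better than $s^\beta$, which is available in the restricted game.
\end{proof}

We can now complete the definition of $\sigma$. For each episode $j\geq1$ and each pair $(s^0,s^1)$ arising in (S3), fix one equilibrium of $Z_{j+1}$ as in part 2 of Lemma~\ref{lem:nash}. A member of Dynasty $i$ who randomizes over this pair in episode $j$ uses Dynasty $i$'s probabilities in that equilibrium. There is no circularity, since $Z_{j+1}$ does not depend on these probabilities.

For the opening, let $\sigma^0$ be a subgame perfect equilibrium of the $T$-period game with observed actions in which $h=(a^0,\dots,a^{T-1})$ yields
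\[
(1-\delta)\sum_{t<T}\delta^tu(a^t)+\frac{\delta^{T+2K}}{2R}\,Z_1\big(\varphi(h),\dots,\varphi(h)\big).
\]
Such an equilibrium exists by backward induction. This game does not depend on the target sequence, and we use the same $\sigma^0$ for all targets.

For $j\geq1$ and $s\in S$, let $\Gamma_j(s)$ be the following finite game among $n$ players with perfect recall. They play $G$ at each date of episode $j$, observing all actions. They then choose states $\bs$ simultaneously and receive the continuation payoff $W_{j+1}(\bs)$. Rules (S1) and (S3), applied to the common state $s$ and the true history $h$, define a strategy profile of $\Gamma_j(s)$. The game $\Gamma_0$ and its profile are defined in the same way, without a state.

\begin{lemma}\label{lem:episode}
Suppose that $\delta>\delta_1$ and that
\begin{equation}\label{eq:patience}
(1-\delta)ND\leq\delta^{N+2K}\frac{\gamma}{2R}.
\end{equation}
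Then these profiles are subgame perfect in $\Gamma_0$ and in every $\Gamma_j(s)$.
\end{lemma}

\begin{proof}
We check one-shot deviations. At the last stage all players have the same view, so they play a Nash equilibrium of $Z_{j+1}$, and hence of $W_{j+1}$, by Lemma~\ref{lem:nash}. In a pause, and at active dates after a departure from the script, they play $\alpha^*$, and current actions have no effect on later play. At active dates of the opening, optimality follows from the choice of $\sigma^0$, since the payoffs used to define it differ from the true ones by a constant vector.

It remains to consider an active date of an episode $j\geq1$ at which the script has been followed so far. If player $i$ conforms, everyone hands over $s$, and her payoff in $Z_{j+1}$ is at least $-\gamma$. If she deviates, then $i^*=i$ in (S3). Her payoff in $Z_{j+1}$ is then at most $P_{\theta(i)}e_i+\gamma\leq-2\gamma$, by Lemmas~\ref{lem:nash} and~\ref{lem:template}(b). She therefore loses at least $\gamma/(2R)$ in continuation payoff, starting at most $N+2K$ dates later. She gains at most $D$ at each of at most $N$ active dates. By \eqref{eq:patience}, the deviation is not profitable.
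\end{proof}

Choose $\bar\delta\geq\delta_1$ so that \eqref{eq:patience} and part 1 of the proposition hold for all $\delta>\bar\delta$. This choice does not depend on the target sequence.

\subsubsection*{Step 5: Beliefs and sequential rationality}

For small $\xi>0$, let $\lambda=1/\ln(1/\xi)$, and let $\kappa_j=(nN+1)^{-j}$ for $j\geq0$. Define a completely mixed profile $\sigma^\xi$ as follows. At each information set the individual follows $\sigma$ unless she \emph{errs}, in which case she chooses uniformly among all available actions or messages. Errors are independent, with probability
\[
\begin{cases}
\xi&\text{for messages,}\\
\lambda&\text{for actions in the opening and in pauses,}\\
\xi^{\kappa_j}&\text{for actions at the active dates of episode }j\geq1.
\end{cases}
\]
Then $\sigma^\xi\to\sigma$ at every information set as $\xi\to0$. There are countably many information sets and each is finite. By a diagonal argument, the Bayesian beliefs converge at all of them along some sequence $\xi\to0$. Let $\mu$ be the limit. The assessment $(\sigma,\mu)$ is consistent.

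\begin{lemma}\label{lem:beliefs}
Let $\mathcal I$ be an information set of an individual who belongs to episode $j$. Let $B$ be the event that, before the stage at which she moves at $\mathcal I$, someone has erred in a message, or in an action at an active date of one of the episodes $1,\dots,j-1$. Then $\Pr^\xi(B\mid\mathcal I)\to0$ as $\xi\to0$.
\end{lemma}

\begin{proof}
Let $t$ be the date of $\mathcal I$ and $(s,h)$ the view at $\mathcal I$. The constants below may depend on $\mathcal I$ but not on $\xi$.

Let $j\geq1$. The event $B$ is a finite union of errors, each of probability at most $\xi^{\kappa_{j-1}}$. Hence $\Pr^\xi(B)=O(\xi^{\kappa_{j-1}})$.

Since $\varphi$ is onto, there is an $h^0\in A^T$ with $\varphi(h^0)=s$. Consider the event that $B$ does not occur, that $h^0$ is played in the opening, that $h$ is played at the elapsed active dates of episode $j$, and that the pause profiles seen by the individual are those recorded in $\mathcal I$. It prescribes at most $n(t+1)$ actions in the opening and in pauses, and at most $nN$ actions at active dates of episode $j$. On this event, the state $s$ is handed down unchanged from the opening, and the individual receives a message with the content recorded in $\mathcal I$. With probability bounded away from zero, it is the very message recorded in $\mathcal I$. So for some constant $c>0$,
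\[
\Pr\nolimits^\xi(\mathcal I)\geq c\,\lambda^{n(t+1)}\,\xi^{nN\kappa_j}.
\]
As $\kappa_{j-1}-nN\kappa_j=\kappa_j>0$, we obtain
\[
\Pr\nolimits^\xi(B\mid\mathcal I)=O\big(\xi^{\kappa_j}\lambda^{-n(t+1)}\big)\to0 .
\]
For $j=0$, the same reasoning gives $\Pr^\xi(B)=O(\xi)$ and $\Pr^\xi(\mathcal I)\geq c\,\lambda^{n(t+1)}$.
\end{proof}

Fix $\delta>\bar\delta$, and consider a member of Dynasty $i$ who belongs to episode $j$ and has view $(s,h)$. Outside $B$, all dynasties leave the opening with the same state, they keep it until episode $j$, and all reports within episode $j$ are truthful. By Lemma~\ref{lem:beliefs}, she is therefore certain that $h$ is the true history of the episode and, if $j\geq1$, that every dynasty enters the episode with state $s$.

By (S2), she expects the other dynasties to behave exactly as their counterparts do in $\Gamma_j(s)$, or in $\Gamma_0$, after the history $h$, whatever her own dynasty does. This includes their handovers. These take place at different dates, but they all come after the last active date and do not depend on play in the pause. If another dynasty has already made its handover in episode $j$, she has learned nothing about its draw, because actions in a pause do not depend on messages, even under $\sigma^\xi$.

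Any continuation strategy of hers, together with the play of her successors under $\sigma$, induces a possibly mixed continuation strategy for player $i$ in this finite game, with the same payoff. Following $\sigma$ induces the prescribed one. By Lemma~\ref{lem:episode}, following $\sigma$ is optimal. If she is still in the pause of episode $j-1$, her actions there affect only current payoffs, and $\alpha_i^*$ is a best reply to $\alpha_{-i}^*$. Hence $(\sigma,\mu)$ is a sequential equilibrium.

On its path, the opening produces a history $h$ according to $\sigma^0$, and all dynasties then hold the state $\varphi(h)$ forever. The target is played at every date in $F$, and the distribution of play at the other dates does not depend on it. This proves parts 2 and 3. \qed

\subsection{Proof of Proposition~\ref{prop:folk}}

Choose $\varepsilon\in(0,1)$ so small that every point of the affine hull of $V$ within distance $\varepsilon D/(1-\varepsilon)$ of $C$ lies in $V$. Take $F$ and $\bar\delta$ from Proposition~\ref{prop:paths}, and let $R$ bound the gaps of $F$. Increase $\bar\delta$ so that $1-\bar\delta^R\leq1/|A|$, and fix $\delta>\bar\delta$.

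Let $\omega=(1-\delta)\sum_{t\in F}\delta^t\geq1-\varepsilon$, and let $\pi_t=(1-\delta)\delta^t/\omega$ for $t\in F$. By Proposition~\ref{prop:paths}, there is a $z\in V$ such that, for every target sequence,
\[
\omega\sum_{t\in F}\pi_tu(\hat a^t)+(1-\omega)z\in E(\delta).
\]
Given $v\in C$, put $y=v+\frac{1-\omega}{\omega}(v-z)$. Then $v=\omega y+(1-\omega)z$, and $y\in V$ by the choice of $\varepsilon$. It remains to find a target with $\sum_{t\in F}\pi_tu(\hat a^t)=y$.

We use the argument of \citet{S86}. Write $y=\sum_aq_au(a)$ for a probability vector $q$, and regard $q_a$ as a budget for the profile $a$. Go through the dates of $F$ in order. At date $t$, let $\hat a^t$ be a profile with the largest remaining budget, and deduct $\pi_t$ from that budget. Just before this deduction, the remaining budgets sum to
\[
\sum_{\tau\in F,\ \tau\geq t}\pi_\tau\ \geq\ \frac{\pi_t}{1-\delta^R}\ \geq\ |A|\,\pi_t ,
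\]
so no budget ever becomes negative. Their sum tends to zero, so each profile $a$ receives total weight exactly $q_a$. Hence $v\in E(\delta)$.

Convergence in the Hausdorff distance follows because $E(\delta)\subseteq V$, and the compact set $V$ is the closure of its relative interior. \qed

\subsection{Proof of Proposition~\ref{prop:zero}}

After positive affine transformations of payoffs, we may assume that $u_2=-u_1$ and that $G$ has value $0$. Always playing $\alpha^*$ and sending uniformly random messages is a sequential equilibrium with any consistent beliefs, so $(0,0)\in E(\delta)$. Now let $(\sigma,\mu)$ be any sequential equilibrium, and let $(\sigma^\nu)$ be a sequence of completely mixed profiles that establishes its consistency. We show that Dynasty 1 gets at least $0$. The same argument applies to Dynasty 2, which proves the proposition.

Let $t\geq1$ be a date at which a member of Dynasty 1 is born, and let $\zeta$ be a sample that she might observe. Call the member of Dynasty 2 who is alive at $t-1$ the \emph{rival}. A \emph{plan} for the rival specifies her actions from date $t$ on, if any, and her message, as functions of the profiles played from date $t$ on. There are finitely many plans.

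Individuals born at $t$ or later directly observe no profile before $t$ other than those in $\zeta$. When they all follow $\sigma$, Dynasty 1's discounted average payoff from $t$ on is therefore determined by $\zeta$, the message $m\in M_1^t$, and the rival's plan. For fixed $(t,\zeta)$ this defines a finite zero-sum game, in which one side chooses $m$ and the other a plan. Let $U(t,\zeta)$ be its value, and let $\underline U$ be the infimum of $U(t,\zeta)$ over all such pairs. It is finite because payoffs are bounded.

\begin{lemma}\label{lem:secure}
At her first information set, every member of Dynasty 1 expects a continuation payoff of at least $\delta\min\{0,\underline U\}$.
\end{lemma}

\begin{proof}
She can play an optimal mixed action of $G$, independently at each date of her life, which yields at least $0$ in expectation at each date. When she sends her message she knows her successor's birth date $t'$ and sample $\zeta'$, because she has observed those profiles herself. She can draw the message from an optimal strategy of the zero-sum game at $(t',\zeta')$. Conditional on the history, the rival at $t'$ uses a mixture of plans that is independent of this draw. The payoff from $t'$ on is thus at least $\underline U$. If she was born at $t$, she obtains at least $\delta^{t'-t}\underline U\geq\delta\min\{0,\underline U\}$, whatever her beliefs. By sequential rationality, her equilibrium strategy does at least as well.
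\end{proof}

Fix $(t,\zeta)$. Under $\sigma^\nu$, consider the distribution of the history up to and including $a^{t-1}$, conditional on $\zeta$. Let $Q$ be a limit of these distributions along a subsequence. Draw a history from $Q$, let play continue according to $\sigma$, and let $Y$ be Dynasty 1's expected discounted average payoff from $t$ on.

Both the rival and the member of Dynasty 1 born at $t$ know $\zeta$. Hence, at the first information set of either of them after $a^{t-1}$ is played, $\mu$ coincides with the conditional distribution derived from $Q$ and $\sigma$, provided that this information set has positive probability. The rival could use an optimal mixture of plans, so her sequential rationality gives $Y\leq U(t,\zeta)$. Averaging Lemma~\ref{lem:secure} over the newborn's information sets gives $Y\geq\delta\min\{0,\underline U\}$.

Taking the infimum over $(t,\zeta)$, we obtain $\underline U\geq\delta\min\{0,\underline U\}$. Since $\delta<1$, this forces $\underline U\geq0$. Lemma~\ref{lem:secure}, applied to the individual born at date $0$, now shows that Dynasty 1 gets at least $0$. \qed

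\end{document}
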